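\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\title[Essential spectrum and positive Ricci curvature]{Essential spectrum of the Hodge Laplacian on manifolds of positive Ricci curvature}
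\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Hodge Laplacian $\Delta_k$ on $k$-forms over complete noncompact $n$-manifolds with $\Ric\ge0$. Its essential spectrum is known to be $[0,+\infty)$ for $k=0,1$. We show that in higher degree it need not be connected. For $3\le k\le n-3$, every closed subset of $[0,+\infty)$ equals $\sigma_e(\Delta_k)$ for some complete metric with $\Ric>0$, and this range of degrees is sharp. For $n\ge6$ and $2\le k\le n-2$, any bounded part of $\sigma_e(\Delta_k)$ can be prescribed on a noncollapsed manifold with $\Ric>0$. The proofs adapt a mechanism found by Ferraresso and Marletta for the Maxwell system in perforated horns: a harmonic form of the cross-section produces a one-dimensional Schr\"odinger operator, whose potential is set by a very thin core.
\end{abstract}

\maketitle

\section{Introduction}

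Nonnegative Ricci curvature determines the spectrum of the scalar Laplacian on a complete noncompact manifold: it is always $[0,+\infty)$ \cite{Wang}. Far along a geodesic ray such a manifold almost splits off a line, and waves of any frequency can travel in that direction. The same picture suggests that the essential spectrum on differential forms should have no gaps, since one expects to be able to add any amount of longitudinal energy to a quasi-mode. Charalambous and Lu proved that there are indeed no gaps when the whole curvature tensor decays at infinity \cite{CL3}. In this paper we show that the conclusion fails under a Ricci bound, and that in most degrees the bound places no restriction on the essential spectrum.

All manifolds are connected and oriented. On a complete Riemannian manifold $(X,g)$ of dimension $n\ge2$, let $\Delta_k$ be the selfadjoint operator in $L^2\Lambda^k(X)$ given by the closure of the form
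\[
w\mapsto\norm{dw}^2+\norm{\delta w}^2,\qquad w\in C_c^\infty\Lambda^k(X).
\]
A number $\lambda$ lies in the essential spectrum $\sigma_e(\Delta_k)$ if it has a Weyl sequence, that is, unit vectors $w_i\rightharpoonup0$ with $(\Delta_k-\lambda)w_i\to0$. We consider the following question.

\medskip
\noindent\emph{If $X$ is complete and noncompact with $\Ric\ge0$, must $\sigma_e(\Delta_k)$ be connected?}
\medskip

The answer is yes for $k\in\{0,1,n-1,n\}$, and in some further degrees which depend on the structure of $X$ at infinity \cite{CL3}. To our knowledge the general case has remained open. Our main result gives a negative answer.

\begin{theorem}\label{thm:main}
Let $0\le k\le n$. The following are equivalent.
\begin{enumerate}[(i)]
\item For every closed set $\Sigma\subseteq[0,+\infty)$ there is a complete noncompact $n$-manifold with $\Ric>0$ and $\sigma_e(\Delta_k)=\Sigma$.
\item $3\le k\le n-3$.
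\end{enumerate}
\end{theorem}

For instance, the essential spectrum can be a single point or a Cantor set. The underlying smooth manifold depends only on $n$ and $k$, and is homotopy equivalent to a wedge of two spheres.

The metrics of Theorem \ref{thm:main} collapse at infinity, but collapse is not the cause of the gaps. Call $X$ \emph{noncollapsed} if $\inf_x\vol B(x,1)>0$. The next result also covers the degrees $2$ and $n-2$.

\begin{theorem}\label{thm:window}
Let $n\ge6$ and $2\le k\le n-2$. For every closed set $\Sigma\subseteq[0,+\infty)$ and every $\Lambda>0$ there is a complete, noncompact, noncollapsed $n$-manifold with $\Ric>0$ and
\[
\sigma_e(\Delta_k)\cap[0,\Lambda]=\Sigma\cap[0,\Lambda].
\]
\end{theorem}

Thus for $n\ge6$ the question has a positive answer exactly when $k\in\{0,1,n-1,n\}$.

The idea of the proof comes from the work of Ferraresso and Marletta \cite{FM} on the Maxwell operator in a horn with annular sections. They lift the harmonic field of the annulus along the horn and obtain the operator
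\begin{equation}\label{eq:HV}
H_V=\Big(-\frac{d}{dz}+p\Big)\Big(\frac{d}{dz}+p\Big)=-\frac{d^2}{dz^2}+V,\qquad p=\frac{M'}{2M},\quad V=p^2-p',
\end{equation}
where $M(z)$ is the logarithm of the ratio of the two radii. In their examples a hole which occupies a negligible part of each section decides the essential spectrum. We use this separation of scales to hide an essentially arbitrary function $M$ from the Ricci tensor.

Write $\jz=(1+z^2)^{1/2}$. A smooth function $M:\R\to(0,\infty)$ is \emph{admissible} if it decays faster than every power of $\jz$ and
\[
|p^{(j)}(z)|\le C\jz^{j+1},\qquad j=0,1,2.
\]
We regard $H_V$ as an operator in $L^2(\R)$. Both theorems are derived from the following one.

\begin{theorem}\label{thm:reduction}
Let $2\le a<b$ and $n=a+b+1$. There are an $n$-manifold $X=\R\times Z$, homotopy equivalent to $\Sp^a\vee\Sp^b$, and a number $\lambda_0>0$ with the following property. For every admissible $M$, $X$ carries complete metrics $g_{\rm P}$ and $g_{\rm C}$ with $\Ric>0$ such that, for $k\in\{a,a+1\}$:
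\begin{enumerate}[(i)]
\item for $g_{\rm P}$ one has $\sigma_e(\Delta_k)=\sigma_e(H_V)$, provided $k\ge3$;
\item $g_{\rm C}$ is noncollapsed, and $\sigma_e(\Delta_k)\cap[0,\lambda_0]=\sigma_e(H_V)\cap[0,\lambda_0]$.
\end{enumerate}
\end{theorem}

We start from a space with $\Ric>0$ which has a conical singularity along a curve. At the point $z$ of the curve we replace the tip of the cone by a core of size $\eps(z)$, which carries harmonic forms of degrees $a$ and $b$. Their squared norms are $\eps^{b-a}$ and $\eps^{a-b}$, and this leads to \eqref{eq:HV} with $M$ proportional to $\eps^{b-a}$. Varying $\eps$ creates negative Ricci curvature of order $p^2+|p'|$, which may be large. However, it lives in a tube of width comparable to $\eps$, and a very small bending of the metric outside the tube compensates for it. A homotopy formula on the sections then controls all the other modes.

Earlier work is reviewed in Section \ref{sec:survey}, and notation is fixed in Section \ref{sec:prelim}. Section \ref{sec:low} treats the degrees $k\le2$. The model section $Z$ is described in Section \ref{sec:section}, the metrics are built in Section \ref{sec:metric}, and their essential spectrum is computed in Section \ref{sec:reduction}. Two explicit constructions are deferred to the Appendix.

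\section{A survey on the essential spectrum under curvature assumptions}\label{sec:survey}

\subsection{The scalar case}
Wang \cite{Wang} proved that $\sigma(\Delta_0)=[0,+\infty)$ when $\Ric\ge0$. Lu and Zhou \cite{LZ} extended this to asymptotically nonnegative Ricci curvature. Without a sign condition gaps do occur, even with bounded curvature: see Lott \cite{Lott} and Schoen and Tran \cite{ST}. The prototype for Theorem \ref{thm:main} is the theorem of Hempel, Seco and Simon \cite{HSS}, which realises every closed subset of $[0,+\infty)$ as the essential spectrum of a Neumann Laplacian.

\subsection{The case of differential forms}
For $2\le k\le n-2$ the Bochner formula involves more than the Ricci tensor. The closest results to ours are due to Charalambous and Lu. They show that the spectrum on $k$-forms is a half-line on noncompact flat manifolds \cite{CL2}, and that the essential spectrum is connected if the curvature vanishes at infinity \cite{CL3}. If the Ricci curvature is asymptotically nonnegative, they obtain $\sigma_e(\Delta_k)=[0,+\infty)$ for $k\le q$ and $k\ge n-q$, where $q\ge1$ depends on the geometry at infinity \cite{CL3}. Ann\'e, Carron and Post \cite{ACP} construct gaps for forms on cyclic coverings, with no sign condition on the curvature.

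Reductions to ordinary differential operators through the cohomology of a cross-section are known for cusps \cite{Lott,GM}. There the potential comes from the shrinking of the whole section. What we take from \cite{FM} is that it can come instead from a feature much smaller than the section. The spectrum of a closed manifold with one small connected summand, which resembles one of our sections, is studied in \cite{AT}. Table \ref{tab} compares the results.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lccc@{}}
\toprule
Assumption & $k=0,1$ & $k=2$ & $3\le k\le n-3$\\
\midrule
Flat & $[0,\infty)$ & half-line & half-line\\
Curvature $\to0$ & $[0,\infty)$ & connected & connected\\
$\Ric\ge0$ & $[0,\infty)$ & nonempty, arbitrary in $[0,\Lambda]$ & any closed set\\
 & & (Prop.~\ref{prop:low}, Thm.~\ref{thm:window}) & (Thm.~\ref{thm:main})\\
\bottomrule
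\end{tabular}
\caption{The set $\sigma_e(\Delta_k)$ on complete noncompact manifolds, $n\ge6$.}\label{tab}
\end{table}

\subsection{Metrics of positive Ricci curvature}
Our construction uses several known devices. The shrinking fibre over a paraboloid goes back to Nabonnand \cite{Nab} and Wei \cite{Wei}. The core is obtained from the surgery of Sha and Yang \cite{SY} and the gluing lemma of Perelman \cite{Per}. Cores with round convex boundary were introduced in \cite{Per} and built on products of spheres by Burdick \cite{Bur}; we need less, and include a direct construction. Inserting small cores at conical points is familiar from \cite{Per,Men}. The additional point here is that the size of the core may vary almost freely along a curve.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Operators}
On a complete manifold $C_c^\infty$ is a core for $d$, for $\delta$, for $D=d+\delta$ and for $\Delta=D^2$, and $\norm{Dw}^2=\norm{dw}^2+\norm{\delta w}^2$; see \cite{Che}. The same holds in the presence of a smooth positive weight. The product of $(D\pm \mathrm i)^{-1}$ with the indicator function of a compact set is a compact operator. Hence a Weyl sequence for $\Delta_k$ at $\lambda$ can be taken in $C_c^\infty$, and it satisfies
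\begin{equation}\label{eq:weyl}
w_i\to0\ \text{ in }L^2_{\rm loc},\qquad \norm{dw_i}^2+\norm{\delta w_i}^2\to\lambda .
\end{equation}
The Hodge star makes $\Delta_k$ and $\Delta_{n-k}$ unitarily equivalent. In curvature computations we write $\nabla^2$ for the Hessian and $\tr\nabla^2$ for its trace.

\subsection{Warped products}
Let $(Y,g_Y)$ be a surface with Gauss curvature $K_Y$. Let $(L,g_L)$ have dimension $\ell\ge2$ and satisfy $\Ric_L\ge4\ell c_0^2\,g_L$, where $c_0>0$.

\begin{lemma}\label{lem:warp}
Let $v>0$ be a smooth function on $Y$. The metric $g_Y+v^2g_L$ has $\Ric>0$ wherever
\[
\ell\,\nabla^2v<K_Yv\,g_Y,\qquad |\nabla v|\le2c_0,\qquad K_Yv^2\le c_0^2 .
\]
\end{lemma}
\begin{proof}
The Ricci tensor is the direct sum of $K_Yg_Y-\ell v^{-1}\nabla^2v$ and
\[
\Ric_L-\big(v\tr\nabla^2v+(\ell-1)|\nabla v|^2\big)g_L .
\]
The expression in brackets is less than $2c_0^2/\ell+4(\ell-1)c_0^2<4\ell c_0^2$.
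\end{proof}

We shall verify the first condition as follows. If $\Phi$ is concave and $x=t/\varrho$ for functions $t$ and $\varrho>0$, then
\begin{equation}\label{eq:persp}
\nabla^2\big(\varrho\,\Phi(x)\big)\le\Phi'(x)\nabla^2t+\big(\Phi(x)-x\Phi'(x)\big)\nabla^2\varrho ,
\end{equation}
because the left side minus the right side equals $\varrho\,\Phi''(x)\,dx^2$.

\subsection{Spectral theory tools}
By the spectral theorem, a bounded selfadjoint operator $G$ has the following property: if $x_i\rightharpoonup0$ and $\liminf\norm{x_i}\ge c>0$, then
\begin{equation}\label{eq:dist}
\dist(\nu,\sigma_e(G))\le c^{-1}\limsup\norm{(G-\nu)x_i},\qquad \nu\in\R .
\end{equation}
We also need an inverse result in one dimension. It is proved in the Appendix, using widely separated wells in the spirit of \cite{HSS}.

\begin{lemma}\label{lem:1D}
For every closed $\Sigma\subseteq[0,+\infty)$ there is an admissible $M$ with $\sigma_e(H_V)=\Sigma$.
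\end{lemma}

\section{Forms of low degree}\label{sec:low}

The next proposition gives the implication (i)$\Rightarrow$(ii) of Theorem \ref{thm:main}. The use of Cheeger--Colding theory to produce test forms follows \cite{CL3}.

\begin{prop}\label{prop:low}
Let $X$ be complete and noncompact with $\Ric\ge0$. If $k\le2$ or $k\ge n-2$, then $\sigma_e(\Delta_k)\neq\emptyset$.
\end{prop}
\begin{proof}
By duality we may assume $k\le2$. For $k=0$ we apply \cite{Wang}. The case $k=1$ follows, since $\delta d$ and $d\delta$ have the same nonzero spectrum. Let $k=2$, and let $\gamma$ be a ray. By the splitting theorem for limit spaces \cite{CC}, every pointed Gromov--Hausdorff limit of $(X,\gamma(t_i))$ with $t_i\to\infty$ is a product $\R\times X'$.

We claim that $X'$ is not always a point. Suppose it is. Then $B(\gamma(t),2)$ lies within distance $o(1)$ of $\gamma([t-2,t+2])$ as $t\to\infty$. By Bishop's inequality its volume tends to zero. Moreover, the $1$-neighbourhood of $\gamma$ has compact boundary. The manifold $X$ has only one end, since otherwise it would be the product of $\R$ and a closed $(n-1)$-manifold. Hence the balls $B(\gamma(j),2)$, $j\in\mathbb N$, cover $X$ up to a bounded set, and $\vol B(\gamma(0),R)=o(R)$. This contradicts the linear lower bound for the volume growth due to Calabi and Yau \cite{Yau}.

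Choose a limit in which $X'$ contains a segment. A tangent cone of $\R\times X'$ at the midpoint of the segment splits off $\R^2$. Thus, for every $\eta'>0$, there are $r>0$ and points $y_i\to\infty$ in $X$ such that $B(y_i,r/\eta')$ is $\eta'r$-close to a ball in a product $\R^2\times X''$. Given $\eta>0$, for $\eta'$ small enough there are then harmonic functions $u_1,u_2$ on $B_i=B(y_i,r)$ with $|\nabla u_j|\le C(n)$ and
\[
\int_{B_i}\Big(\sum_{j,l}|\langle\nabla u_j,\nabla u_l\rangle-\delta_{jl}|+r^2\sum_j|\nabla^2u_j|^2\Big)\le\eta\vol B_i ;
\]
see \cite{CC} and \cite[Section 1]{CN}. Put $w_i=\chi_i\,du_1\wedge du_2$, where $\chi_i$ is supported in $B_i$, equals $1$ on $B(y_i,r/2)$, and satisfies $0\le\chi_i\le1$ and $|\nabla\chi_i|\le4/r$. For $\eta=\eta(n)$ small, volume doubling gives $\norm{w_i}^2\ge c\vol B_i$. On the other hand $\norm{Dw_i}^2\le C\norm{\nabla w_i}^2\le Cr^{-2}\vol B_i$. A subsequence of the $w_i$ has disjoint supports, so the resolvent of $\Delta_2$ is not compact.
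\end{proof}

\section{The model section}\label{sec:section}

From now on $2\le a<b$, and we put $m=a+b=n-1$ and $\ell=n-2$. The following proposition is proved in the Appendix.

\begin{prop}\label{prop:Z}
There is a complete $m$-manifold $(Z,g_Z)$, the union of a compact core $Z_0$ and an end $[s_0,\infty)\times L$ with $s_0>0$, with the following properties.
\begin{enumerate}[(i)]
\item $Z$ is homotopy equivalent to $\Sp^a\vee\Sp^b$, and $L$ is diffeomorphic to $\Sp^\ell$.
\item $\Ric_Z>0$ on $Z_0$.
\item On the end $g_Z=ds^2+\Psi(s)^2g_L$, where $\Ric_L\ge4\ell c_0^2g_L$ for some $c_0>0$. The function $\Psi$ is concave, $0<\Psi'\le c_0$, and $\Psi(s)=c_1s$ for $s\ge s_1$, where $s_1>s_0$.
\item There is a smooth function $U\ge0$ on $Z$ with $\tr\nabla^2U\ge1$ on $Z_0$. On the end $U$ is a convex function of $s$ with $U'\ge1$. Moreover $U''\ge1$ on $[s_0,s_1+1]$, and $U''=0$ on $[s_1+2,\infty)$.
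\end{enumerate}
\end{prop}

Sets such as $\{s\le S\}$ are understood to contain $Z_0$. Capping off $\{s\le S\}$ with a disc gives a closed manifold $\bar Z$. In the degrees $0<j<m$, its real cohomology is one-dimensional for $j=a,b$ and zero otherwise. By Poincar\'e duality there are, for $j\in\{a,b\}$, closed forms $\phi_j\in C_c^\infty\Lambda^j(Z)$ and $\psi_j\in C_c^\infty\Lambda^{m-j}(Z)$ with $\int_Z\phi_j\wedge\psi_j=1$. We call such a choice a \emph{dual system}. It defines a projection $\Pi$, given by $\Pi w=(\int_Zw\wedge\psi_j)\phi_j$ in degree $j\in\{a,b\}$ and by $\Pi=0$ in the other degrees.

Hodge theory on $L$ provides an $L^2$-bounded operator $\cB_L$ of degree $-1$, preserving smoothness, with $d\cB_L+\cB_Ld=1-Q$. Here $Q$ is the projection onto the harmonic forms of $L$, which have degree $0$ or $\ell$. We extend operators to products slice by slice, with the rule that operators of odd degree anticommute with $ds\wedge$ and $dz\wedge$. Homotopy identities are preserved by this extension.

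\begin{lemma}\label{lem:homotopy}
Let a dual system be supported in $\{s<S\}$, and let $0\le\chi(s)\le1$ be smooth, with $\chi=0$ for $s\le S$ and $\chi=1$ for $s\ge S+1$. On smooth $j$-forms on $Z$ with $1\le j\le m-2$,
\begin{equation}\label{eq:homotopy}
1-\Pi=d\cB+\cB d+\cE,\qquad \cB=\chi\cB_L+\cB_c,\qquad \cE=\chi Q+\cE_c .
\end{equation}
The operators $\cB_c$ and $\cE_c$ are $L^2$-bounded, with kernels supported in $\{s\le S+1\}^2$. If $j\ge2$, then $\cE=0$. If $j=1$, the values of $\cE_c$ have the form $F(s)\,ds$ with $F$ supported in $[S,S+1]$.
\end{lemma}
\begin{proof}
Set $\cT=1-\chi-d\chi\wedge\cB_L$. Its kernel is supported in $\{s\le S+1\}^2$, and
\[
1-\cT=d(\chi\cB_L)+(\chi\cB_L)d+\chi Q,\qquad \cT d=d\cT+d\chi\wedge Q .
\]
The second identity is obtained by commuting the first with $d$. The operator $\chi Q$ vanishes in degrees $2,\dots,m-2$, and $d\chi\wedge Q$ vanishes in degrees $1,\dots,m-2$.

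Let $\bar Z$ be obtained by capping off $\{s\le S+2\}$, and write $1-\bar Q=d\cB_0+\cB_0d$ by Hodge theory on $\bar Z$. We have $d\Pi=\Pi d=0$, and $(1-\Pi)\bar Q$ takes exact values in degrees $0<j<m$. In these degrees, therefore,
\[
1-\Pi=d\bar\cB+\bar\cB d,\qquad \bar\cB=(1-\Pi)\cB_0+\cB_0(1-\Pi)\bar Q .
\]
Since $\cT\Pi\cT=\Pi$, for $1\le j\le m-2$ we find
\begin{align*}
\cT^2-\Pi&=d(\cT\bar\cB\cT)+(\cT\bar\cB\cT)d+d\chi\wedge Q\bar\cB\cT,\\
1-\cT^2&=d\big(\chi\cB_L(1+\cT)\big)+\big(\chi\cB_L(1+\cT)\big)d+\chi Q(1+\cT).
\end{align*}
The sum is \eqref{eq:homotopy}, with $\cB_c=\chi\cB_L\cT+\cT\bar\cB\cT$ and $\cE_c=\chi Q\cT+d\chi\wedge Q\bar\cB\cT$.
\end{proof}

The $L^2$ harmonic forms of manifolds with conical ends are well understood \cite{HHM}. What we need follows quickly from \eqref{eq:homotopy}.

\begin{lemma}\label{lem:harmonic}
For $j\in\{a,b\}$, the $L^2$ harmonic $j$-forms on $Z$ are the multiples of one real form $h_j$ of norm $1$. For every $\eta>0$ there is a dual system with $\norm{\phi_j-h_j}\le\eta$ and $\norm{\psi_j-\star h_j}\le\eta$.
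\end{lemma}
\begin{proof}
Fix any dual system, and note that $2\le j\le m-2$. Let $h$ be $L^2$ harmonic with $\Pi h=0$. Then $h=d\cB h$. Since $\cB_L$ lowers the degree along $L$ by one and $\Psi\le c_1s$, the form $s^{-1}\cB h$ is square integrable on the end. Let $\chi_R$ be a cut-off which drops from $1$ to $0$ on $R\le s\le2R$, with $|d\chi_R|\le C/R$. As $\delta h=0$,
\[
(\chi_Rh,h)=-(d\chi_R\wedge\cB h,h)\to0\qquad(R\to\infty),
\]
so $h=0$. The space in question thus has dimension at most one.

The harmonic projection of $\phi_j$ is an $L^2$ limit of forms $\phi_j-d\alpha$ with $\alpha\in C_c^\infty$. It is nonzero, because its pairing with $\psi_j$ is $1$. Hence $h_a$ and $h_b$ exist and are limits of closed forms with compact support. The same holds for $\star h_a=\pm h_b$ and $\star h_b=\pm h_a$. Since $\int h_j\wedge\star h_j=1$, the approximations can be normalised to form a dual system.
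\end{proof}

\section{Positive Ricci curvature along a shrinking core}\label{sec:metric}

\subsection{Step 1: the singular background}
Let $Y_0$ be the half $\{0\le\theta\le\pi\}$ of the plane with metric $g_0=dr^2+f(r)^2d\theta^2$ and Gauss curvature $K=-f''/f$. We consider a paraboloid (P) and a cigar (C), each with a radius function $\varrho$:
\begin{align*}
{\rm(P)}\quad&f=r(1+r^2)^{-1/4},& K&=\frac{6+r^2}{4(1+r^2)^2},&\varrho&=\varrho_0(1+r^2)^{-1/(32\ell)};\\
{\rm(C)}\quad&f=r(1+r^2)^{-1/2},& K&=\frac{3}{(1+r^2)^2},&\varrho&=\varrho_0 .
\end{align*}
In case (P) one has $\varrho'f'\le0$ and $\ell\varrho''/\varrho\le r^2/(8(1+r^2)^2)$. So in both cases
\begin{equation}\label{eq:K}
(1+r^2)^{-2}\le K\le3,\qquad \ell\,\nabla^2\varrho\le\tfrac12K\varrho\,g_0 .
\end{equation}

The boundary of $Y_0$ is a geodesic through the origin, which we parametrise by arc length $z\in\R$. As $z\to\pm\infty$, the surface based at $z$ converges smoothly to a flat half-plane in case (P), and to a flat strip of width $\pi$ in case (C). Hence there are Fermi coordinates on a collar $\{0\le t\le t_0\}$ of uniform width $t_0\le1/2$, in which
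\[
g_0=J^2dz^2+dt^2,\qquad J_{tt}=-KJ,\qquad J(z,0)=1,\quad J_t(z,0)=0 .
\]
In particular $1/2\le J\le1$, $-3t\le J_t\le0$, and $\nabla^2t=JJ_t\,dz^2\le0$. After decreasing $t_0$, we extend $(z,t)$ to a diffeomorphism of $Y_0$ onto $\R\times[0,\infty)$.

Let $\Phi$ be smooth and concave, with $\Phi(x)=x$ for $x\le1/2$ and $\Phi(x)=1$ for $x\ge2$. Define
\[
v_0=\varrho\,\Phi(c_1t/\varrho).
\]
We fix $\varrho_0$ so small that $2\varrho_0<c_1t_0$, $|\nabla\varrho|\le c_0$ and $20\varrho_0^2\le c_0^2$. Then $v_0=\varrho$ outside the collar. Since $0\le\Phi-x\Phi'\le\Phi$, \eqref{eq:persp} and \eqref{eq:K} give $\ell\nabla^2v_0\le\frac12Kv_0g_0$. Also $|\nabla v_0|\le2c_0$. By Lemma \ref{lem:warp}, the metric $g_0+v_0^2g_L$ has $\Ric>0$ on $\{t>0\}\times L$. Finally, we fix $\tau(z)=\tau_0\jz^{-1}$ with $\tau_0>0$ so small that $3\tau<t_0$ and
\[
v_0=c_1t\qquad\text{for }t\le3\tau(z).
\]

\subsection{Step 2: inserting the core}
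Given an admissible $M$, set
\[
\eps(z)=\eps_0M(z)^{1/(b-a)},\qquad \mu(z)=\jz\,\eps(z).
\]
The metric depends on a large constant $A\ge1$, chosen first, and on a small constant $\eps_0$. In this section $c$, $C$ and the implied constants are independent of $A$, $\eps_0$ and $z$. By admissibility,
\begin{equation}\label{eq:eps}
|\eps^{(j)}|\le C\jz^j\eps\quad(j=1,2,3),\qquad \sup_zA\jz^7\eps(z)\to0\quad\text{as }\eps_0\to0 .
\end{equation}
In particular we may assume that $A\mu\le1$ and $(s_1+2)\eps\le\tau$.

Let $X=\R\times Z$. Through the substitution $t=\eps(z)s$ we identify $\R\times[s_0,\infty)\times L$ with $Y\times L$, where $Y=\{t\ge s_0\eps(z)\}\subset Y_0$. The \emph{tube} is the union of $\R\times Z_0$ and $\{t\le2\tau\}\times L$. Let $\xi$ be a smooth vector field on $Z$ which equals $s\partial_s$ on the end. On the tube define
\begin{equation}\label{eq:g}
\begin{split}
g&=N^2dz^2+\eps^2g_Z+2\eps\eps'\,\xi^\flat dz+\eps'^2|\xi|^2dz^2,\\
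N&=1+\chi_1(s)(J-1)-A\mu^2U\chi_2(t/\tau).
\end{split}
\end{equation}
Here $\xi^\flat$ and $|\xi|$ refer to $g_Z$. The fixed cut-off $\chi_1$ rises from $0$ to $1$ on $[s_1,s_1+1]$, and $\chi_2$ drops from $1$ to $0$ on $[1,2]$. On the core we put $\chi_1=0$ and $\chi_2=1$. Since $U\le Cs$ on the end, \eqref{eq:eps} gives $1/3\le N\le1$ for small $\eps_0$.

For $s\ge s_0$ we have $dt=\eps\,ds+\eps's\,dz$, so that \eqref{eq:g} becomes
\begin{equation}\label{eq:gend}
g=g_Y+v^2g_L,\qquad g_Y=N^2dz^2+dt^2,\qquad v=\eps\,\Psi(t/\eps).
\end{equation}
For $s\ge s_1$ this gives $v=c_1t=v_0$. We may therefore extend $g$ smoothly to $X$ by setting $g_Y=g_0$ and $v=v_0$ outside the tube. The result is called $g_{\rm P}$ or $g_{\rm C}$, according to the background.

\subsection{Step 3: the Ricci curvature}

\begin{prop}\label{prop:Ric}
If $A$ is large and $\eps_0$ is small enough in terms of $A$, then $\Ric_g>0$.
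\end{prop}
\begin{proof}
Only the tube has to be examined. We divide it into three regions.

\smallskip
\noindent\emph{The core $\R\times Z_0$.} Fix $z_0$, and write $\mu=\mu(z_0)$, $z=z_0+\eps(z_0)\zeta$ and $E(\zeta)=\eps(z)/\eps(z_0)$. The Ricci tensor of $g$ is that of
\[
\eps(z_0)^{-2}g=N^2d\zeta^2+E^2g_Z+2EE'\xi^\flat d\zeta+E'^2|\xi|^2d\zeta^2 .
\]
By \eqref{eq:eps}, $E(0)=1$ and $E^{(j)}(0)=O(\mu^j)$ for $j\le3$. The first two $\zeta$-derivatives of $A\mu(z)^2$ are $O(A\mu^3)$, hence $O(\mu^2)$, and also $A^2\mu^4\le\mu^2$. Along $\{\zeta=0\}$ the $2$-jet of the rescaled metric therefore agrees, up to $O(\mu^2)$, with that of
\[
(d\zeta^2+g_Z)+2E'(0)\big(\zeta g_Z+\xi^\flat d\zeta\big)-2A\mu^2U\,d\zeta^2 .
\]
Both perturbations of the product metric are $O(\mu)$. The Ricci tensor is a smooth function of the $2$-jet, so it equals $\Ric_Z$ plus the two linearised contributions, up to $O(\mu^2)$.

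The first perturbation is odd under the isometry $\zeta\mapsto-\zeta$ of the product. Its contribution to $\Ric(\partial_\zeta,\partial_\zeta)$ is thus odd in $\zeta$, and vanishes at $\zeta=0$. The second contributes $A\mu^2\tr\nabla^2U$, because a metric $N^2d\zeta^2+g_Z$ with $N$ independent of $\zeta$ has $\Ric(\partial_\zeta,\partial_\zeta)=-N\tr\nabla^2N$. For $g_Z$-unit vectors $e$ tangent to $Z_0$ we obtain
\[
\Ric(\partial_\zeta,\partial_\zeta)\ge(A-C)\mu^2,\qquad|\Ric(\partial_\zeta,e)|\le C\mu,\qquad\Ric(e,e)\ge c-C\mu .
\]
This form is positive definite when $A$ is large and $\mu$ is small.

\smallskip
\noindent\emph{The region $s_0\le s\le s_1+1$.} For the metric $g_Y$ in \eqref{eq:gend},
\[
K_Y=-\frac{N_{tt}}N,\qquad\nabla^2t=NN_t\,dz^2,\qquad
\nabla^2\eps=\Big(\eps''-\eps'\frac{N_z}N\Big)dz^2-2\eps'\frac{N_t}N\,dz\,dt .
\]
The first and second $t$-derivatives of $\chi_1(J-1)$ are $O(\eps)$ and $O(1)$ respectively. Since $U'\ge1$ and $U''\ge1$ here, for large $A$ we get
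\[
N_t\le0,\qquad \tfrac12A\jz^2\le K_Y\le CA\jz^2 .
\]
By \eqref{eq:persp}, $\nabla^2v\le(\Psi-s\Psi')\nabla^2\eps$, and the right side vanishes for $s\ge s_1$. For $s\le s_1$ we have $N=1-A\mu^2U$, so $|N_z|+|N_t|\le C\jz$ and $|\nabla^2\eps|\le C\jz^2\eps$. As $v$ is comparable to $\eps$, it follows that
\[
\ell\,\nabla^2v\le C\jz^2v\,g_Y<K_Yv\,g_Y
\]
for large $A$. Moreover $|\nabla v|\le c_0+C\mu$ and $K_Yv^2\le CA\mu^2\le C\mu$. Lemma \ref{lem:warp} applies.

\smallskip
\noindent\emph{The region $s\ge s_1+1$, $t\le2\tau$.} Here $v=c_1t$ and $N=J-A\mu^2U\chi_2$. For $t\le\tau$,
\[
N_{tt}=-KJ-A\jz^2U''<0 .
\]
For $\tau\le t\le2\tau$ the function $U$ is affine in $s$, whence
\[
|N_{tt}+KJ|\le CA\jz^2\eps/\tau\le CA\jz^3\eps .
\]
Since $KJ\ge c\jz^{-4}$, \eqref{eq:eps} shows that again $N_{tt}<0$ for small $\eps_0$. Thus $K_Y>0$ throughout the region. Also $N_t\le0$, because this holds at $s=s_1+1$, and so $\nabla^2v\le0$. Finally $|\nabla v|=c_1\le c_0$, and $K_Yv^2\le12\varrho_0^2+CA\mu^2\le c_0^2$. Lemma \ref{lem:warp} applies once more.
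\end{proof}

We now fix $A$ and $\eps_0$. The projection $Y\times L\to Y$, extended to the core by $(z,y)\mapsto(z,s_0\eps(z))$, is proper and Lipschitz for $g_0$. Hence $g$ is complete. In case (C), every point is within a bounded distance of a region of definite volume on which $v=\varrho_0$, so $g_{\rm C}$ is noncollapsed by the Bishop--Gromov inequality.

Two further properties are immediate from the construction. For each fixed $S$,
\begin{equation}\label{eq:asymp}
g=(1+o(1))\,(dz^2+\eps^2g_Z)\quad\text{on }\{s\le S\},\quad\text{as }|z|\to\infty,
\end{equation}
in the sense of quadratic forms. The upper limit $v_\infty$ of $v$ at infinity in $Y$ equals $0$ in case (P), and $\varrho_0$ in case (C).

\section{The reduction to one dimension}\label{sec:reduction}

Throughout this section $k\in\{a,a+1\}$. Since $b\ge3$, we have $2\le k\le m-2$.

\subsection{Step 1: the model complex}
Consider the Hilbert space
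\[
\mathcal H'=\bigoplus_{j\in\{a,b\}}L^2\Lambda^*(\R,\eps^{m-2j}dz),
\]
in which a form of degree $i$ in the $j$th summand is assigned the degree $i+j$. Let $\delta'$ be the adjoint of $d$ in $\mathcal H'$, and put $D'=d+\delta'$ and $\Delta'=D'^2$.

The two weights are constant multiples of $M$ and $1/M$. Multiplication by the square root of the weight turns $d$ into $\partial_z-p$ and $\partial_z+p$ respectively. Each of the four scalar components of $\Delta'$ is therefore unitarily equivalent to $H_V=(\partial_z+p)^*(\partial_z+p)$ or to $(\partial_z+p)(\partial_z+p)^*$. These two operators are unitarily equivalent off their kernels, which have dimension at most one. Thus
\begin{equation}\label{eq:model}
\sigma_e(\Delta'_k)=\sigma_e(H_V).
\end{equation}

\subsection{Step 2: the harmonic lifting}
Fix $0<\eta<1/2$ and a dual system as in Lemma \ref{lem:harmonic}. Define $I:\mathcal H'\to L^2\Lambda^*(X)$ and $P:L^2\Lambda^*(X)\to\mathcal H'$ by
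\[
I(\alpha_a,\alpha_b)=\alpha_a\wedge\phi_a+\alpha_b\wedge\phi_b,\qquad
Pw=\Big(\int_Zw\wedge\psi_a,\ \int_Zw\wedge\psi_b\Big).
\]
The map $I$ is the counterpart of the lifting in \cite[Section 6]{FM}. Both maps commute with multiplication by functions of $z$, and both are bounded by \eqref{eq:asymp}. They commute with $d$ on $C_c^\infty$, hence on $\dom d$, and $PI=1$.

For the metric $dz^2+\eps^2g_Z$, the adjoint of $P$ is given by the same formula as $I$, with $\star^{-1}\psi_j$ in place of $\phi_j$. By \eqref{eq:asymp} and Lemma \ref{lem:harmonic}, the operator $\cN=I-P^*$ therefore satisfies
\begin{equation}\label{eq:tail}
\norm{\cN\,1_{\{|z|>z_1\}}}\le3\eta,\qquad\norm{P\,1_{\{|z|>z_1\}}}\le2
\end{equation}
for some $z_1$. Put $G=(1+\Delta)^{-1}$ and $G'=(1+\Delta')^{-1}$.

\begin{lemma}\label{lem:intertwine}
The operator $IG'-GI$ is the sum of a compact operator and an operator of norm at most $6\eta$.
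\end{lemma}
\begin{proof}
Let $u\in\dom D'$ and $w\in\dom D$. Since $I$ and $P$ commute with $d$, we have $(Iu,\delta w)=(Idu,w)$ and $(P^*u,dw)=(P^*\delta'u,w)$. Hence
\[
(Iu,Dw)-(ID'u,w)=(\cN u,dw)-(\cN\delta'u,w).
\]
For $R=(D\mp\mathrm i)^{-1}$ and $R'=(D'\mp\mathrm i)^{-1}$ this reads
\[
IR'-RI=(dR^*)^*\,\cN R'-R\,\cN\,\delta'R' .
\]
The operators $R$, $R'$, $dR^*$ and $\delta'R'$ have norm at most $1$. By \eqref{eq:tail}, the part of $\cN$ in $\{|z|>z_1\}$ contributes at most $6\eta$. The remaining part has a compactly supported kernel, so its contribution is compact. To conclude, note that $G$ is the difference of the two resolvents $R$ divided by $2\mathrm i$, and likewise for $G'$.
\end{proof}

\subsection{Step 3: the remaining modes}

\begin{lemma}\label{lem:mass}
There is $\lambda_0>0$, independent of $M$ and $\eta$, with the following property. Let $(w_i)\subset C_c^\infty$ be a Weyl sequence for $\Delta_k$ at $\lambda$. Assume that $k\ge3$ in case (P), and that $\lambda\le\lambda_0$ in case (C). Then $\liminf\norm{I^*w_i}\ge1/4$.
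\end{lemma}
\begin{proof}
A $k$-form on $X$ has components of degrees $k$ and $k-1$ along $Z$, and $IP$ acts on them as $\Pi$. Lemma \ref{lem:homotopy} gives
\begin{equation}\label{eq:mass}
1-(Pw_i,I^*w_i)=(\cB w_i,\delta w_i)+(dw_i,\cB^*w_i)+(\cE w_i,w_i).
\end{equation}
The operator $\chi\cB_L$ acts on each fibre of $Y\times L$ and lowers the degree along $L$ by one. Its norm on a fibre is thus at most $C_Lv$, where $C_L=\norm{\cB_L}$. In the same way, by \eqref{eq:asymp}, the norm of $\cB_c$ on the slice at $z$ is $O(\eps(z))$. Since $w_i\to0$ in $L^2_{\rm loc}$, both $\norm{\cB w_i}$ and $\norm{\cB^*w_i}$ have upper limit at most $C_Lv_\infty$. By \eqref{eq:weyl}, the first two terms on the right of \eqref{eq:mass} are together bounded by $2C_Lv_\infty\sqrt\lambda+o(1)$.

The last term vanishes if $k\ge3$. Let $k=2$, so that we are in case (C). On $Y\times L$ the operator $Q$ is an orthogonal projection, and $Qw=F\vol_Y$ for a function $F$ on $Y$. By Lemma \ref{lem:homotopy},
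\begin{equation}\label{eq:E}
|(\cE w,w)|\le\norm{Qw}^2_{Y\times L}+\norm{\cE_c}\,\norm w\,\norm{Qw}_{\{S\le s\le S+1\}} .
\end{equation}
For large $|z|$ the Fermi coordinates of each boundary ray are valid up to $t=2$, and the two collars cover $Y$ outside a compact set. In this paragraph $(z,t)$ denote these coordinates. The fibre over $(z,t)$ bounds the hypersurface $S_{z,t}$ formed by the core at $z$ and the fibres over $(z,t')$, $t'\le t$. As $v$ is nondecreasing in $t$, its volume is at most $Ct\,v(z,t)^\ell$. The integral of $\star w$ over the fibre is $\pm Fv^\ell\vol L$. By the theorem of Stokes and the Cauchy--Schwarz inequality,
\[
|F(z,t)|^2v(z,t)^\ell\le Ct\int_{S_{z,t}}|\delta w|^2 ,
\]
where $C$ depends only on $Z$. The volume element of $g$ is that of the slices times $N\,dz$ (with $N=J$ outside the tube), and $1/3\le N\le1$. Integrating over $t\le2$ and large $|z|$, and using \eqref{eq:weyl}, we get $\limsup\norm{Qw_i}^2_{Y\times L}\le C_1\lambda$, with $C_1$ depending only on $Z$. Integrating instead over $t\le(S+1)\eps(z)$, and recalling that $\eps(z)\to0$, we see that the last norm in \eqref{eq:E} tends to zero along $(w_i)$.

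Choose $\lambda_0$ with $2C_L\varrho_0\sqrt{\lambda_0}+C_1\lambda_0\le1/2$. In all the cases considered, \eqref{eq:mass} yields $\liminf|(Pw_i,I^*w_i)|\ge1/2$. Finally, $\limsup\norm{Pw_i}\le2$ by \eqref{eq:tail} and \eqref{eq:weyl}.
\end{proof}

\subsection{Step 4: conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
The geometric assertions were proved in Section \ref{sec:metric}. By \eqref{eq:model}, it remains to compare $\Delta_k$ with $\Delta_k'$. Write $\nu=(1+\lambda)^{-1}$, and let $G_k$, $G_k'$ be the restrictions of $G$, $G'$ to degree $k$. These operators do not depend on $\eta$.

Let $(u_i)$ be a Weyl sequence for $\Delta'_k$ at $\lambda$. Then $Iu_i\rightharpoonup0$. Since $PIu_i=u_i$ and $u_i\to0$ in $L^2_{\rm loc}$, \eqref{eq:tail} gives $\liminf\norm{Iu_i}\ge1/2$. By Lemma \ref{lem:intertwine}, $\limsup\norm{(G-\nu)Iu_i}\le6\eta$. Hence $\dist(\nu,\sigma_e(G_k))\le12\eta$ by \eqref{eq:dist}. Letting $\eta\to0$, we obtain $\lambda\in\sigma_e(\Delta_k)$.

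Conversely, let $(w_i)$ be as in Lemma \ref{lem:mass}. Then $I^*w_i\rightharpoonup0$ and $\liminf\norm{I^*w_i}\ge1/4$. Taking adjoints in Lemma \ref{lem:intertwine} gives $\limsup\norm{(G'-\nu)I^*w_i}\le6\eta$. Thus $\dist(\nu,\sigma_e(G'_k))\le24\eta$ for every $\eta$, and $\lambda\in\sigma_e(\Delta_k')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (ii) fails, Proposition \ref{prop:low} excludes $\Sigma=\emptyset$. If (ii) holds, we may assume by duality that $3\le k\le n/2$. Then $a=k-1$ and $b=n-k$ satisfy $2\le a<b$. We apply Theorem \ref{thm:reduction}(i) to the function $M$ of Lemma \ref{lem:1D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
Again assume $k\le n/2$. Take $(a,b)=(k-1,n-k)$ if $k\ge3$, and $(a,b)=(2,n-3)$ if $k=2$. Choose $M$ with $\sigma_e(H_V)=(\lambda_0/\Lambda)\Sigma$. By Theorem \ref{thm:reduction}(ii), the metric $(\lambda_0/\Lambda)g_{\rm C}$ has the required properties.
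\end{proof}

\begin{example}
The function $M=\exp(-2\gamma\jz^\alpha)$ is admissible for $\gamma>0$ and $0<\alpha\le2$. In Theorem \ref{thm:reduction}(i) it gives $[0,+\infty)$, $[\gamma^2,+\infty)$ or $\emptyset$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. This is the trichotomy of \cite[Theorem 1.3]{FM}. For an explicit example with gaps, take $p$ odd with $p=-1-\cos z$ for $z\ge1$. The essential spectrum is then the spectrum of a Hill operator with nonconstant potential.
\end{example}

\begin{rem}
The method needs $2\le a<b$, and hence $n\ge6$. It does not decide whether $\sigma_e(\Delta_k)$ is connected for $(n,k)=(4,2)$, $(5,2)$ or $(5,3)$. The curvature tensor of our metrics is unbounded along the core, so they are consistent with \cite{CL3}. They do not address the question under the additional assumption of bounded or nonnegative sectional curvature.
\end{rem}

\section{Appendix}

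\begin{proof}[Proof of Proposition \ref{prop:Z}]
We perform three surgeries of Sha--Yang type \cite{SY} on $\Sp^{b+1}\times\Sp^{a-1}$, cut the result in half, and attach a cone.

\smallskip
\noindent\textbf{Step 1.} We need one surgery profile which works in two dimensions at once. For $j\in\{b-1,b\}$, the Ricci eigenvalues of $dx^2+u^2g_{\Sp^{a-1}}+w^2g_{\Sp^j}$ are
\begin{align*}
R_x&=-(a-1)\frac{u''}u-j\frac{w''}w,\\
R_u&=-\frac{u''}u+(a-2)\frac{1-u'^2}{u^2}-j\frac{u'w'}{uw},\\
R_w&=-\frac{w''}w+(j-1)\frac{1-w'^2}{w^2}-(a-1)\frac{u'w'}{uw}.
\end{align*}
Define $\beta>0$ by $(a-1)(\beta+1)=b+\frac14$. Let $y''=\frac\beta2y^{-\beta-1}$ with $y(0)=1$ and $y'(0)=0$, so that $y'^2=1-y^{-\beta}$. The choice $u=2y'/\beta$, $w=3y/5$ gives a smooth metric on $\R^a\times\Sp^j$. With $\omega=\frac\beta2y^{-\beta-2}$ we have
\[
\frac{w''}w=\frac{u'w'}{uw}=\omega,\qquad-\frac{u''}u=(\beta+1)\omega,\qquad
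\frac{1-u'^2}{u^2}=\frac{\beta^2}4\,\frac{1-y^{-2\beta-2}}{1-y^{-\beta}}\ge(\beta+1)\omega ,
\]
the last inequality by the mean value theorem. Hence $R_u\ge R_x=(b+\frac14-j)\omega>0$. Also $a\beta/2\le b-\frac34$ and $b\ge3$, so
\[
R_w\ge y^{-\beta-2}\Big(\frac{25}9(b-2)-\frac{a\beta}2\Big)>0 .
\]

The slope $w'$ increases from $0$ to $3/5$. Choose $x_1$ with $w'(x_1)=0.55=\cos\vartheta$, and note that $\vartheta<\pi/3$. Beyond $x_1$ replace $w$ by $R\sin(\vartheta+(x-x_1)/R)$, where $R=w(x_1)/\sin\vartheta$. The junction is $C^1$ and $w''$ jumps downwards, so the three eigenvalues stay positive slightly beyond $x_1$. They are affine in $w''$, and therefore remain positive when the junction is smoothed in a small neighbourhood of $x_1$.

Next, on a short interval $[x_2,x_3]$ just after the junction, replace $u'$ by $\chi u'$, where $\chi$ decreases from $1$ to $0$ and is positive for $x<x_3$. Call the new function $\tilde u\le u$. The eigenvalues $R_x$ and $R_w$ stay positive if the interval is short. The new value $\tilde R_u$ of $R_u$ satisfies
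\[
\tilde u\tilde R_u\ge\chi\,uR_u+(1-\chi)(a-2)/\tilde u .
\]
So $\Ric>0$ for $x<x_3$, for both values of $j$. For $x\ge x_3$ the metric is the product of a round $\Sp^{a-1}$ with the sphere $\Sp^{j+1}$ of radius $R$, from which a cap of angular radius between $\vartheta$ and $\pi/3$ has been removed.

\smallskip
\noindent\textbf{Step 2.} Let $e_1,e_2,e_3$ be equally spaced points on a great circle of $\Sp^{b+1}$. The caps centred at these points are disjoint. In $\Sp^{b+1}\times\Sp^{a-1}$, replace the part over each cap by the piece $\{x\le x_3\}\cong\Sp^b\times D^a$ of Step 1. The reflection which fixes $e_1$ and exchanges $e_2$ and $e_3$ is an isometry of the resulting closed manifold. Its fixed set is the totally geodesic hypersurface
\[
L=(D^b\times\Sp^{a-1})\cup(\Sp^{b-1}\times D^a)\cong\Sp^{\ell},
\]
whose induced metric is that of Step 1 with $j=b-1$. If $a\ge3$, both the manifold and $L$ have $\Ric>0$.

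If $a=2$, positivity fails only in the direction of the circle, over the closed region $\Omega$ outside the caps. Near $\Omega$ both metrics are warped products of a round sphere with a circle of radius $u$, and the Ricci curvature in that direction is $-u^{-1}\tr\nabla^2u\ge0$. On the unit sphere of dimension $i\in\{b,b+1\}$, the height function $q=\langle\cdot,e_1\rangle$ satisfies
\[
\tr\nabla^2e^{\kappa q}=e^{\kappa q}\big(\kappa^2(1-q^2)-i\kappa q\big).
\]
For large $\kappa$ this is positive on $\{q\le3/5\}$, which contains a neighbourhood of $\Omega$. We subtract from $u$ a small positive multiple of $e^{\kappa q}$, cut off symmetrically outside a neighbourhood of $\Omega$. Both Ricci tensors are then positive.

Let $W$ be the half which contains the surgery at $e_2$. Without the half of the surgery at $e_1$, it retracts onto the piece $\Sp^b\times D^a$ at $e_2$. That half surgery adds a handle $D^b\times D^a$ along a null-homotopic sphere $\Sp^{a-1}$. Hence $W\simeq\Sp^a\vee\Sp^b$.

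\smallskip
\noindent\textbf{Step 3.} We use Perelman's gluing lemma \cite{Per}; see \cite{BWW} for a detailed proof. Suppose that two manifolds with $\Ric>0$ have isometric compact boundaries, and that the sum of their outward second fundamental forms is positive definite. Then the glued metric can be smoothed in an arbitrarily small neighbourhood of the seam, keeping $\Ric>0$.

By a small conformal change of $W$, with factor $1$ on $L$, we keep $\Ric>0$ and make the second fundamental form of $L$ equal to $2c_0g_L$. We take $c_0>0$ so small that $\Ric_L\ge4\ell c_0^2g_L$. Choose $\Psi$ on $[s_*,\infty)$ with $\Psi(s_*)=1$ and $0<\Psi'\le c_0$, such that $\Psi''<0$ on $[s_*,s_1)$ and $\Psi''=0$ afterwards. After translating $s$ we have $\Psi=c_1s$ for $s\ge s_1$, and then $s_*\ge1/c_1$ by concavity. The metric $ds^2+\Psi^2g_L$ has $\Ric>0$ for $s<s_1$. We glue it to $W$, and take $s_0<s_1$ beyond the smoothing region. This proves (i)--(iii).

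For (iv), solve $\tr\nabla^2U_1=1$ on a neighbourhood of $Z_0$. Take $s'<s''<s_0$ beyond the smoothing region, and put $U_2=\kappa(s^2-s''^2)$. For large $\kappa$ we have $\tr\nabla^2U_2\ge1$, with $U_2<U_1-1$ near $s=s'$ and $U_2>U_1+1$ near $s=s_0$. A regularised maximum of $U_1$ and $U_2$ on $\{s'\le s\le s_0\}$ joins the two functions and has $\tr\nabla^2\ge1$. We continue it by $U_2$ up to $s_1+1$, let $U''\ge0$ decrease to zero on $[s_1+1,s_1+2]$, and add a constant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:1D}]
We work with $q=-p$, so that $H_V$ has the form $\norm{u'-qu}^2$ and $V=q^2+q'$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

\smallskip
\noindent\textbf{Step 1.} For $R\ge1$ let $q_R(x)=1-2\chi(x)+2\chi(x-R)$ and $\varphi(x)=\int_0^xq_R$. Let $\lambda_1(R)$ and $\lambda_2(R)$ be the first two min--max values of $\norm{u'-q_Ru}^2$ in $L^2(\R)$. We claim that
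\begin{equation}\label{eq:well}
0<\lambda_1(R)\le Ce^{-2R},\qquad\lambda_2(R)\ge c>0,
\end{equation}
with $c$ and $C$ independent of $R$. The upper bound comes from the test function $e^{\varphi(x)}(1-\chi(x-R))$. For the lower bounds let $u\in C_c^\infty(\R)$, and let $x_*$ be a zero of $u$ or $+\infty$. Then
\[
u(x)=\int_{x_*}^xe^{\varphi(x)-\varphi(y)}(u'-q_Ru)(y)\,dy .
\]
With $x_*=+\infty$ the kernel is at most $C_Re^{-|x-y|}$, so $\lambda_1(R)>0$ by Young's inequality. If $u(0)=0$, take $x_*=0$ for $x\le R$ and $x_*=+\infty$ for $x>R$. The kernel is now at most $Ce^{-|x-y|}$ uniformly in $R$, which gives the bound on $\lambda_2(R)$.

\smallskip
\noindent\textbf{Step 2.} Choose numbers $\nu_j>0$, $j\ge1$, whose set of finite limit points is $\Sigma$. By \eqref{eq:well} we can choose $R_j$ such that $\lambda_1(R_j)<c$ and such that $T_j=(\nu_j/\lambda_1(R_j))^{1/2}\ge1$ increases to infinity. Let $H_j$ be the operator associated with the function $T_jq_{R_j}(T_jx)$. It has the eigenvalue $\nu_j$, with a normalised eigenfunction $u_j$, and
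\begin{equation}\label{eq:Hj}
\sigma(H_j)\subseteq\{\nu_j\}\cup[cT_j^2,\infty).
\end{equation}
Take $l_j\ge jT_j+R_j+1$ so large that $\norm{u_j}_{L^2(-l_j,l_j)}\ge1/2$. Put $z_j=z_{j-1}+10(l_{j-1}+l_j)$, where $z_0=l_0=0$, and put $T_0=1$.

Define a smooth odd function $q$ as follows. On $[0,1]$ it rises from $0$ to $1$. On $|z-z_j|\le2l_j$ it equals $T_jq_{R_j}(T_j(z-z_j))$. On the unit interval just before this one it rises from $T_{j-1}$ to $T_j$ with profile $\chi$. On the remaining intervals it is constant.

Wherever $T_j$ enters the definition we have $|z|\ge T_j$, so $|q^{(i)}|\le C\jz^{i+1}$ for $i\le2$. The integral of $(1-q)_+$ over the $j$th well is at most $2(R_j+1)\le2l_j$. Hence $\int_0^zq\ge\frac45z-1$ for $z\ge0$, and $M=\exp(-2\int_0^zq)$ is admissible.

\smallskip
\noindent\textbf{Step 3.} Since $V$ is even, it suffices to consider Weyl sequences whose supports tend to $+\infty$. Choose a smooth partition $\chi_0^2+\sum_{j\ge1}\chi_j^2=1$, where $\chi_j=1$ for $|z-z_j|\le l_j$ and $\chi_j=0$ for $|z-z_j|\ge2l_j$. We arrange that the first two derivatives of $\chi_0$ and $\chi_j$ are $O(1/l_j)$ on the $j$th transition zone. There $q=T_j\le l_j/j$, so
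\begin{equation}\label{eq:comm}
|[H_V,\chi_j]u|+|[H_V,\chi_0]u|\le Cj^{-1}\big(|u'-qu|+|u|\big).
\end{equation}

If $\nu_j\to\lambda$ along a subsequence, \eqref{eq:comm} shows that the functions $\chi_ju_j(\cdot-z_j)$, once normalised, form a Weyl sequence at $\lambda$. Thus $\Sigma\subseteq\sigma_e(H_V)$.

Now let $\lambda\notin\Sigma$. By \eqref{eq:Hj}, $\dist(\lambda,\sigma(H_j))$ is bounded away from zero for large $j$. On the support of $\chi_0$ we have $V\ge q^2\to\infty$ as $z\to+\infty$. So there is $c'>0$ such that $\norm{(H_V-\lambda)\chi_ju}\ge c'\norm{\chi_ju}$ for all $j\ge0$, whenever $u\in C_c^\infty$ is supported far enough to the right. Along a Weyl sequence at $\lambda$ the norm $\norm{u'-qu}$ would be bounded, and \eqref{eq:comm} would give
\[
c'^2\le\sum_{j\ge0}\norm{(H_V-\lambda)\chi_ju}^2\to0 .
\]
This is impossible, so $\lambda\notin\sigma_e(H_V)$.
\end{proof}

\end{document}
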